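\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\OO{\mathcal{O}}
\def\DD{\mathcal{D}}
\def\MM{\mathfrak{M}}
\def\EE{\mathfrak{E}}
\def\sa{\mathfrak{s}}
\def\ga{\mathfrak{g}}
\def\cm{\mathrm{cm}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Isogenies of abelian varieties]{A uniform local-global principle for isogenies of abelian varieties}
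\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety of dimension $g$ over a number field of degree $d$, almost all of whose reductions have a cyclic isogeny of degree~$N$. We show that, after removing from $N$ a factor bounded in terms of $g$ and $d$, such an isogeny exists over the field of definition of the endomorphisms of $A$, and comes from complex multiplication. In particular we obtain the conjecture of Lombardo and Verzobio on abelian surfaces. We also bound, in terms of $g$ and $d$, the integers which divide the orders of almost all reductions of~$A$. These results assume the weak Bombieri--Lang conjecture, a proof of which has recently been announced. The other main ingredient is unconditional: a mod-$\ell$ counterpart of a theorem of Sen, valid over ramified fields.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety over a number field $K$, and $N$ a positive integer. By a cyclic $N$-isogeny we mean a Galois-stable cyclic group of geometric points of order~$N$. Such a group survives reduction at every good prime not dividing~$N$. We say that $A$ \textbf{has a cyclic $N$-isogeny locally} if its reduction at $\mathfrak p$ has one over $\F_{\mathfrak p}$ for a set of primes $\mathfrak p$ of density one. The local-global problem is to compare this condition with the existence of an isogeny over~$K$.

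The problem was posed by Sutherland for elliptic curves and prime degree~$\ell$. For odd $\ell$ put $\ell^*=(-1)^{(\ell-1)/2}\ell$.

\begin{theorem}[Sutherland \cite{Suth}]\label{Suther}
Suppose that $\sqrt{\ell^*}\notin K$. An elliptic curve over $K$ which has an $\ell$-isogeny locally has one over a quadratic extension of~$K$.
\end{theorem}

Banwait and Cremona \cite{BC} classified the failures of the principle when $\sqrt{\ell^*}\in K$. They found tetrahedral curves at $\ell=13$, for which no quadratic extension suffices, and asked which primes can occur as the quadratic field varies. Anni \cite{Anni} bounded the exceptional primes of a fixed field, Vogt \cite{Vogt} treated composite degrees, and Gajovi\'c, Hanselman and Koutsianas \cite{GHK} excluded $\ell=11$ over quadratic fields.

Much less is known in higher dimension. Banwait \cite{Ban} gave examples of abelian surfaces for which the principle fails. Lombardo and Verzobio \cite{LV} call $(A,\ell)$ a \textbf{strong counterexample} if $A$ has an $\ell$-isogeny locally while $A[\ell]$ is irreducible. For every prime $\ell\equiv5\pmod 8$ with $\ell>5$, they construct one in which $A/\Q$ is geometrically isogenous to the square of a CM elliptic curve. They expect no others at large primes.

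\begin{conjecture}[Lombardo--Verzobio]\label{LVconj}
For each number field $K$ there is a constant $b(K)$ such that, if $A/K$ is an abelian surface and $(A,\ell)$ is a strong counterexample with $\ell>b(K)$, then $A_{\bar K}$ is isogenous to the square of a CM elliptic curve.
\end{conjecture}

They obtain such a bound for surfaces with $\End_K(A)\ne\Z$, and for semistable surfaces over~$\Q$, leaving open the general case with $\End(A_{\bar K})=\Z$. All of these results concern special cases of the following question.

\begin{question}\label{Q}
Fix $g$ and $d$. Which abelian varieties of dimension $g$, over number fields of degree at most $d$, have a cyclic isogeny of large degree locally? Over which fields do they have one globally?
\end{question}

We answer it using the weak Bombieri--Lang conjecture:
\begin{itemize}
\item[(BL)] \emph{On a smooth projective variety of general type and positive dimension over a number field, the rational points are not Zariski dense.}
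\end{itemize}
A proof of (BL) was announced by Alp\"oge in December 2026 (see \cite[\S1.4]{Tur}), and a stronger statement is the subject of the preprint \cite{OAI}. We have not checked these proofs, so we keep (BL) as an explicit hypothesis.

Let $K_A$ be the field of definition of the endomorphisms of $A_{\bar K}$; the degree $[K_A:K]$ is bounded in terms of $g$ \cite{Silv}. Let $A^{\cm}$ be the sum of all CM abelian subvarieties of $A_{\bar K}$. It is defined over~$K$.

\begin{theorem}\label{Thm1}
Assume \textup{(BL)}. For all $g$ and $d$ there is a positive integer $C=C(g,d)$ with the following property. Let $A$ be an abelian variety of dimension $g$ over a number field $K$ of degree at most~$d$. If $A$ has a cyclic $N$-isogeny locally, then $A^{\cm}$ has a cyclic isogeny of degree $N/\gcd(N,C)$ over~$K_A$.
\end{theorem}

\begin{corollary}\label{Cor}
Assume \textup{(BL)}, and let $A/K$ and $C$ be as above.
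\begin{enumerate}
\item If $A_{\bar K}$ has no CM factor and $A$ has a cyclic $N$-isogeny locally, then $N\mid C$.
\item If $K_A=K$, the local-global principle for cyclic $N$-isogenies holds for $A$ whenever $N$ is prime to~$C$.
\item If $(A,\ell)$ is a strong counterexample and $\ell\nmid C$, then $A=A^{\cm}$.
\item Conjecture~\ref{LVconj} is true.
\end{enumerate}
\end{corollary}

The examples of \cite{Suth} and \cite{BC} show that the factor $C$ is needed, and those of \cite{LV} show that $K_A$ cannot be replaced by~$K$.

The same method applies to Lang's local-global question for torsion. Katz \cite{Katz} showed that, in dimension at least three, a prime may divide the orders of almost all reductions of $A$ without dividing the order of the rational torsion of any isogenous variety. Thus the next result does not follow formally from a bound on rational torsion.

\begin{theorem}\label{Thm2}
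Assume \textup{(BL)}. The integer $C(g,d)$ may be chosen so that, if $N$ divides $\#A(\F_{\mathfrak p})$ for a set of primes $\mathfrak p$ of density one, then $N\mid C$.
\end{theorem}

The closest earlier work is that of Turcas \cite{Tur}, who deduces Serre's uniformity for elliptic curves from (BL). This gives Theorem~\ref{Thm1} for elliptic curves without CM. His idea is to produce many principally polarised varieties over a single field. We use the same idea in Section~\ref{sec:BL} to control the algebra spanned by the Galois image.

In higher dimension that algebra does not determine the image, and we know of no uniform open image theorem for general $g$, even under (BL). The obstacle for Question~\ref{Q} is that there are large, absolutely irreducible groups in which every element has an eigenvector, such as $\mathrm{SO}_3(\F_\ell)$. We exclude them by a local argument at~$\ell$.

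For $G\subseteq\GL_n(\F_\ell)$ with $\ell>n$, let $G^+$ be the subgroup generated by the elements of order~$\ell$. Let $S$ be the algebraic group generated by the one-parameter groups $t\mapsto\exp(t\log x)$ through these elements~$x$. We call $S$ the \textbf{envelope} of~$G$. A representation of $S$ \textbf{has a zero weight} if a maximal torus fixes a nonzero vector in it.

\begin{proposition}\label{Local}
For each $n$ there is a constant $c(n)$ such that the following holds for all primes $\ell>c(n)$. Let $\OO$ be the ring of integers of a finite unramified extension of $\Q_\ell$, with residue field~$\F$. Let $F/\Q_\ell$ be finite, with ramification index $e<(\ell-1)/2$. Let $T$ be a free $\OO$-module of $\Z_\ell$-rank at most $n$, with an $\OO$-linear action of $G_F$ which is semistable with Hodge--Tate weights in $\{0,1\}$. Suppose that both weights occur in $T\otimes_{\OO,\tau}\C_\ell$ for some embedding~$\tau$.

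Let $G\subseteq\GL_\F(T/\ell T)$ contain the image of $G_F$, and suppose that $G^+$ is absolutely irreducible over~$\F$. Then the envelope of $G$ has no zero weight on $T/\ell T$.
\end{proposition}

This is unconditional. Its $\ell$-adic counterpart comes from Sen's theorem \cite{Sen}. For a fixed abelian variety one may discard the ramified primes, and then obtain cocharacters of Hodge type from tame inertia or Fontaine--Laffaille theory, as Serre \cite{Serre} and Wintenberger \cite{Win} do. For a uniform result we must allow $e>1$, and then tame inertia may act by scalars. We use Breuil--Kisin modules instead.

We prove Proposition~\ref{Local} in Section~\ref{sec:local}. Sections~\ref{sec:large} and~\ref{sec:small} treat large primes and powers of a fixed prime, and Section~\ref{sec:end} concludes. The constant $C$ is not effective, so the method does not list the small exceptional cases sought in \cite{BC}.

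\section{Preliminaries}\label{sec:prelim}

Over $L=K(A[12])$ the variety $A$ is semistable, by Raynaud's criterion \cite[IX, 4.7]{SGA}, and all its endomorphisms are defined \cite{Silv}. The degree of $L$ is at most a constant $D=D(g,d)$. Until Section~\ref{sec:end} we work over a field $L$ with these three properties.

Write $A\sim\prod A_i^{n_i}$, with the $A_i$ simple and pairwise non-isogenous. Let $Z=\prod Z_i$ be the centre of $\End(A)\otimes\Q$, and let $m_i^2$ be the dimension of $\End(A_i)\otimes\Q$ over~$Z_i$. Let $\DD$ be the commutant of $\End(A)$ in $\End(V_\ell A)$. Then
\[
Z\otimes\Q_\ell=\prod_{\lambda\mid\ell}Z_\lambda,\qquad \DD=\prod_{\lambda\mid\ell}\DD_\lambda .
\]
If $\lambda$ is a prime of $Z_i$, the algebra $\DD_\lambda$ is central simple over $Z_\lambda$, of degree
\[
r_\lambda=\frac{2\dim A_i}{m_i[Z_i:\Q]}.
\]
Thus $r_\lambda=1$ if and only if $A_i$ has CM. In that case we call $\lambda$ a \textbf{CM prime}.

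\begin{lemma}\label{Hodge}
Suppose that $\lambda$ is not a CM prime, and let $\tau:Z_\lambda\to\bar\Q_\ell$ be an embedding. There is an embedding $\iota:L\to\bar\Q_\ell$ for which both Hodge--Tate weights occur in the $\tau$-component of $V_\ell A\otimes\C_\ell$.
\end{lemma}

\begin{proof}
Let $\lambda$ belong to~$Z_i$. The multiplicity of the weight $1$ is the dimension of the $\tau$-component of $\Lie(A)\otimes_{L,\iota}\bar\Q_\ell$. It is unchanged if we apply a field automorphism of $\bar\Q_\ell$ to both $\tau|_{Z_i}$ and~$\iota$. So if the lemma fails for one embedding of $Z_i$, it fails for all of them. Fix $\iota$ and identify $\bar\Q_\ell$ with~$\C$. Each $Z_i$-eigenspace of $H_1(A_i,\C)$ then has a single Hodge type. Hence the Mumford--Tate group of $A_i$ lies in the torus defined by $Z_i^\times$, and $A_i$ has CM.
\end{proof}

\begin{lemma}\label{CMtors}
For a finite extension $L'/L$, the order of $A^{\cm}(L')_{\mathrm{tors}}$ is bounded in terms of $g$ and $[L':\Q]$.
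\end{lemma}

\begin{proof}
A semistable CM abelian variety has good reduction everywhere. Reduce at a prime above $2$ and at a prime above $3$, and apply the Weil bounds.
\end{proof}

We next recall the structure of the envelope; see \cite[Theorem B and \S3.6]{Nori} and \cite[no.~137, \S1]{Serre}.

\begin{fact}[Nori, Serre]\label{Nori}
Let $\ell$ be large in terms of $n$, and let $G\subseteq\GL_n(\F_\ell)$ act semisimply. Its envelope $S$ is a connected semisimple group over $\F_\ell$, and $G^+$ is a subgroup of $S(\F_\ell)$ of index at most $2^{n-1}$. Over $\bar\F_\ell$, the group $S$ is conjugate in $\GL_n$ to the reduction of a split semisimple subgroup of $\GL_{n,\Q}$, taken from a finite list depending only on~$n$.
\end{fact}

\begin{lemma}\label{Group}
In the situation of Fact~\ref{Nori}, put $\sa=\Lie S$. For $\ell$ large in terms of $n$, the following hold.
\begin{enumerate}
\item The form $\Tr(xy)$ is nondegenerate on~$\sa$. Let $\Omega=\sum_a\ad(x_a)\ad(y_a)$, where $(x_a)$ and $(y_a)$ are dual bases of~$\sa$. There is $f\in\F_\ell[X]$ with $f(0)=1$ such that $f(\Omega)$ maps $M_n(\F_\ell)$ into the commutant of~$S$.
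\item If an $S$-stable subspace of $\bar\F_\ell^{\,n}$ has a zero weight, then every element of $\sa$, over any extension field, is singular on it.
\item There is an abelian subgroup $H\subseteq G$ of order prime to $\ell$, commuting with $S$, such that $[G:G^+H]\le J$, where $J$ depends only on~$n$.
\item Let $W\subseteq\F_\ell^n$ be a $G$-stable subspace on which $S$ has no zero weight. For every $h\in H$ there is $t\in G^+$ such that $ht$ has no eigenvalue in $\F_\ell$ on~$W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In characteristic zero the form is nondegenerate, and the Casimir operator $\Omega$ acts on each nontrivial irreducible representation by a positive rational number. Take $f=\prod(1-X/b)$, over the nonzero eigenvalues $b$ of~$\Omega$. As the list in Fact~\ref{Nori} is finite, we may reduce modulo all large~$\ell$.

(2) The determinant on this subspace vanishes on the Lie algebra of every maximal torus. The union of these Lie algebras is dense in $\sa$ for large~$\ell$.

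(3) Let $G_0\subseteq G$ be the centraliser of~$S$. The centre and the outer automorphism group of $S$ have bounded order, and $S$ has as many $\F_\ell$-points as its adjoint group. Since $G/G_0$ acts faithfully on $S$, its order is at most a bounded multiple of $\#S(\F_\ell)$. Hence $G^+G_0$ has bounded index in~$G$. An element of order $\ell$ in $G_0$ would lie in the centre of $S$, so $\ell\nmid\#G_0$. By Jordan's theorem $G_0$ has an abelian subgroup $H$ of bounded index.

(4) We may assume $W\neq0$. Choose a maximal torus $\mathbf T\subset S$ which is anisotropic over $\F_\ell$, for instance one given by a twisted Coxeter element \cite[\S7]{Spr}. Let $s$ be its dimension. Diagonalise $h$ and $\mathbf T$ together on $W\otimes\bar\F_\ell$. The eigenvalues of $ht$ have the form $a\chi(t)$, where $a\ne0$ and $\chi$ is a nontrivial weight.

For $t\in\mathbf T(\F_\ell)$ we have $\chi(t)^\ell=\chi'(t)$, where the weight $\chi'$ is the Frobenius conjugate of~$\chi$. Anisotropy gives $\chi'\ne\chi$. Let $\mathbf T'$ be the common kernel of the conjugates of $\chi'/\chi$. It has dimension less than $s$, and a bounded number of components by Fact~\ref{Nori}. The $t$ with $a\chi(t)\in\F_\ell$ form at most one coset of $\mathbf T'(\F_\ell)$. So $O(\ell^{s-1})$ elements are excluded in all, while $\mathbf T(\F_\ell)\cap G^+$ has at least $2^{1-n}(\ell-1)^s$ elements.
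\end{proof}

Both theorems will follow from the next statement.

\begin{proposition}\label{Main}
Assume \textup{(BL)}, and fix $g$ and~$D$. There are integers $n(\ell)\ge1$, equal to $1$ for all but finitely many primes $\ell$, such that for every $A/L$ as above:
\begin{enumerate}
\item[(a)] if every element of $G_L$ stabilises a cyclic subgroup of $A$ of order $\ell^{n(\ell)}$, then there is a CM prime $\lambda$ with $Z_\lambda=\Q_\ell$;
\item[(b)] some $\sigma\in G_L$ satisfies $\det(1-\sigma\mid T_\ell A)\not\equiv0\pmod{\ell^{n(\ell)}}$.
\end{enumerate}
\end{proposition}

\section{Proof of Proposition \ref{Local}}\label{sec:local}

Let $r$ be the rank of $T$ over $\OO$, so that $r\ge2$, and put $k=\bar\F_\ell$. We replace $F$ by the completion of its maximal unramified extension. It suffices to treat the dual $V=\Hom(T,\F_\ell)$. Write $V\otimes_{\F_\ell}k=\bigoplus_\tau W_\tau$, where $\tau$ runs over the embeddings of $\F$ in $k$, or equivalently of $\OO$ in~$F$. The $W_\tau$ are conjugate under Frobenius, so it is enough to show that one of them has no zero weight.

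Let $\mathcal E=\End_\F(V)$. This $\F_\ell$-algebra contains $\sa$, and its $S$-invariants are its centre $\F$, by absolute irreducibility. Let $\pi:\mathcal E\to\sa$ be the orthogonal projection for the trace form. It is nonzero, and commutes with the action of $G$ and with $\ad\sa$.

\subsection*{Step 1. Two lattices}
Let $F_\infty$ be obtained from $F$ by adjoining a compatible system of $\ell$-power roots of a uniformiser. The functor which sends a representation of $G_{F_\infty}$ to its \'etale $\varphi$-module is an exact tensor functor. Let $M$ be the $\varphi$-module of $V$, a vector space over $k((u))$. If $\mathcal C$ is an algebraic closure of $k((u))$, there is a functorial identification $M\otimes\mathcal C=V\otimes_{\F_\ell}\mathcal C$.

We use the following result of Kisin \cite[\S1.2, 1.3.15, 2.1.5, 2.1.12, 2.1.15]{Kisin}. The \'etale $\varphi$-module of $T^\vee$ is spanned by a canonical $\varphi$-stable free module $\widetilde{\MM}$ over $\mathfrak S=W(k)[[u]]$, of the same rank. The quotient $\widetilde{\MM}/\mathfrak S\varphi(\widetilde{\MM})$ is killed by the Eisenstein polynomial of the uniformiser, and after inverting $\ell$ it is functorially isomorphic to $\mathrm{Fil}^1D_{\mathrm{dR}}(T^\vee[1/\ell])$. Having projective dimension at most one over $\mathfrak S$, this quotient is free over~$\OO_F$. Its $\tau$-component has rank $a_\tau$, the multiplicity of the weight $1$ in $T\otimes_{\OO,\tau}\C_\ell$.

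Reducing modulo $\ell$ gives $\F$-stable $k[[u]]$-lattices
\[
\MM\supseteq\MM'=k[[u]]\varphi(\MM)
\]
in $M$, and the $\tau$-component of $\MM/\MM'$ is free of rank $a_\tau$ over $k[u]/(u^e)$. By the theory of elementary divisors, applied to each component, there is an $\F$-stable decomposition with
\[
\MM=\MM_0\oplus\MM_1,\qquad \MM'=\MM_0\oplus u^e\MM_1 .
\]
Let $\mu$ be the projection onto~$\MM_1$.

The $\varphi$-module of $\mathcal E$ is the algebra of endomorphisms of $M$ commuting with~$\F$. Let $\EE$ and $\EE'$ be the orders in it which stabilise $\MM$ and $\MM'$. Then $\EE'$ is spanned by $\varphi(\EE)$. Decomposing into eigenspaces for $\ad\mu$, we have
\[
\EE=\EE_{-1}\oplus\EE_0\oplus\EE_1,\qquad \EE'=u^{-e}\EE_{-1}\oplus\EE_0\oplus u^e\EE_1 .
\]

\subsection*{Step 2. The projection preserves both lattices}
This is the usual argument for full faithfulness in small height. Being Galois-equivariant, $\pi$ induces an endomorphism of the $\varphi$-module of $\mathcal E$ which commutes with~$\varphi$. Let $v$ be the least valuation of an entry of its matrix in a basis of~$\EE$. Applying $\varphi$ to the basis, we see that the corresponding number for $\EE'$ is~$\ell v$. Since $u^e\EE\subseteq\EE'\subseteq u^{-e}\EE$, we have $|\ell v-v|\le2e<\ell-1$. Therefore $v=0$, and $\pi$ preserves both $\EE$ and~$\EE'$.

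It follows that the block $\EE_i\to\EE_j$ of $\pi$ has valuation at least $\max(0,e(j-i))$.

\subsection*{Step 3. The midpoint}
Let $R$ be the valuation ring of $\mathcal C$. Consider the lattice $\mathfrak N=R\MM_0\oplus u^{e/2}R\MM_1$ in $V\otimes\mathcal C$, and its stabiliser in $\mathcal E\otimes\mathcal C$,
\[
\mathfrak F=\prod_\tau\End_R(\mathfrak N_\tau)=\bigoplus_j u^{ej/2}R\,\EE_j .
\]
With respect to $\mathfrak F$, the block of $\pi$ from degree $i$ to degree $j$ has valuation at least $e|j-i|/2$. Thus $\pi$ preserves~$\mathfrak F$. Writing a bar for reduction modulo the maximal ideal of $R$, we also see that $\bar\pi$ commutes with $\ad\bar\mu$.

Let $\bar\sa$ be the image of $\bar\pi$, a Lie subalgebra of $\bar{\mathfrak F}$, and put $z=\bar\mu-\bar\pi\bar\mu$. Both $\bar\mu$ and $\bar\pi\bar\mu$ normalise~$\bar\sa$. Since $\bar\pi$ commutes with $\ad\bar\sa$, for $x\in\bar\sa$ we get
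\[
[x,z]=\bar\pi[x,z]=[x,\bar\pi z]=0 .
\]
The trace form is perfect on $\mathfrak F$, hence on its orthogonal direct summand $\pi\mathfrak F$. We may therefore compute $\Omega$ with dual $R$-bases of $\pi\mathfrak F$. This shows that $\Omega$ preserves $\mathfrak F$ and that $\bar\Omega z=0$. With $f$ as in Lemma~\ref{Group}(1), we obtain $z=f(\bar\Omega)z$. But $f(\Omega)$ maps $\mathcal E$ into its centre, so $z$ is a scalar on each $\bar{\mathfrak N}_\tau$.

Since $S$ is semisimple, $\sa$ acts with trace zero on each $W_\tau$. Comparing traces, we find that $z$ acts on $\bar{\mathfrak N}_\tau$ as $a_\tau/r$. Now choose $\tau$ with $0<a_\tau<r$. The eigenvalues of $\bar\pi\bar\mu$ on $\bar{\mathfrak N}_\tau$ are $1-a_\tau/r$ and $-a_\tau/r$, which are nonzero because $r<\ell$. So $\pi\mu\in\sa\otimes\mathcal C$ is invertible on $W_\tau\otimes_k\mathcal C$. By Lemma~\ref{Group}(2), $W_\tau$ has no zero weight. \qed

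\section{The algebra spanned by the Galois image}\label{sec:BL}

This is the only section in which (BL) is used directly. Let $\mathcal A_m(n)$ be the moduli space of principally polarised abelian varieties of dimension $m$ with symplectic level $n$ structure.

\begin{fact}\label{Uniform}
Assume \textup{(BL)}, and let $n>12m$. For number fields $L\supseteq\Q(\zeta_n)$, the number of points of $\mathcal A_m(n)(L)$ is bounded in terms of $m$, $n$ and $[L:\Q]$.
\end{fact}

Indeed, every positive-dimensional subvariety of $\mathcal A_m(n)$ is of general type by Brunebarbe \cite{Bru}. So the uniformity theorem of Abramovich and Voloch \cite[Theorem 1.7]{AV} applies, its fibred power hypothesis having been proved in \cite{Abr}. This deduction is written out in \cite[Lemma 2.2]{Tur} for $\mathcal A_2(29)$, and is the same for all $m$ and~$n$.

Let $\delta(A)$ be the absolute value of the discriminant of the form $\Tr(xy\mid H_1(A,\Z))$ on $\End(A)$. It is a positive integer. We will twice use the following remark. If $\epsilon$ is an idempotent in an order $\mathcal R$ with an integral trace form, then $\epsilon\mathcal R\epsilon$ is an orthogonal direct summand of $\mathcal R$, so its discriminant divides that of~$\mathcal R$.

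\begin{lemma}\label{Disc}
Assume \textup{(BL)}. Let $A/L$ be any abelian variety all of whose endomorphisms are defined over~$L$. Then $\delta(A)$ is bounded in terms of $\dim A$ and $[L:\Q]$.
\end{lemma}

This is a form of Coleman's conjecture. The proof applies Turcas's counting idea to the lattices which occur in the arguments of Tate and Zarhin.

\begin{proof}
The variety $B_0=(A\times A^\vee)^4$ has a principal polarisation over $L$ \cite{Zar}. Give $B=B_0^4$ the product polarisation, with Rosati involution~$\dagger$. By the remark it suffices to bound $\delta(B)$. Let $n$ be the least prime exceeding $12\dim B$, and replace $L$ by $L(B[n])$. Put $T=T_5B$ and $V=V_5B$.

Let $\mathcal L$ be the set of $G_L$-stable lattices in $V$ which are self-dual for the Weil pairing. Each is the Tate module of a principally polarised variety over $L$, related to $B$ by an isogeny of $5$-power degree, and therefore having a level $n$ structure over~$L$. Two lattices which give isomorphic polarised varieties lie in one orbit of
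\[
\Gamma=\{\gamma\in\End(B)[1/5]:\gamma^\dagger\gamma=1\}.
\]
By Fact~\ref{Uniform}, the number of orbits is at most a bounded integer~$U$.

Join $\Lambda,\Lambda'\in\mathcal L$ by an edge if $5\Lambda\subseteq\Lambda'$ and $5\Lambda'\subseteq\Lambda$. Let $\mathcal L_0$ be the connected component of~$T$. A shortest path from a vertex of $\mathcal L_0$ to $\Gamma T$ meets each orbit at most once, so has length less than~$U$. Let $\Sigma$ be the set of $\gamma\in\Gamma$ which move $T$ a distance at most~$2U$. Along a path $T=\Lambda_0,\Lambda_1,\dots$, choose $\gamma_jT$ at distance less than $U$ from $\Lambda_j$, with $\gamma_0=1$. Then $\gamma_j^{-1}\gamma_{j+1}\in\Sigma$. Hence every vertex of $\mathcal L_0$ is within distance $U$ of $\langle\Sigma\rangle T$.

We claim that $\Sigma$ generates the algebra $\End(B)\otimes\Q$. The subalgebra it generates is stable under the positive involution $\dagger$, so is semisimple. By the double commutant theorem, it suffices to show that any $z\in\End_{\Z_5}(T)$ which commutes with $\Sigma$ commutes with $\End(B)$. Such a $z$ preserves the lattices in $\langle\Sigma\rangle T$, so $5^{2U}z$ preserves every lattice in~$\mathcal L_0$.

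Let $W\subset V$ be a $G_L$-stable totally isotropic subspace. The lattices
\[
\Lambda_j=5^{-j}(W\cap T)+(W^\perp\cap T)+5^jT\qquad(j\ge0)
\]
form a path in $\mathcal L_0$, as one sees in a symplectic basis adapted to $W\cap T$. Moreover $\bigcap_j5^j\Lambda_j=W\cap T$. Thus $z$ preserves~$W$.

Now $V=V_5B_0\otimes\Q_5^4$, and the standard quadratic form on $\Q_5^4$ is split. For every isotropic vector $a$, the map $z$ preserves $V_5B_0\otimes a$. Only scalars preserve all isotropic lines of $\Q_5^4$, so $z=z_0\otimes1$. Let $a,b$ span a totally isotropic plane, and let $x\in\End(B_0)$. Then $z$ preserves $\{w\otimes a+xw\otimes b: w\in V_5B_0\}$, so $z_0$ commutes with~$x$. This proves the claim.

Consequently $\End(B)\otimes\Q$ has a basis consisting of words in $\Sigma$ of length at most $(2\dim B)^2$. Since $5^{2U}\Sigma\subset\End(B)$, a bounded power of $5$ carries this basis into $\End(B)$. The eigenvalues of elements of $\Gamma$ have absolute value $1$, so the Gram matrix of the resulting basis has bounded entries. Its determinant is a nonzero multiple of~$\delta(B)$.
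\end{proof}

The passage from endomorphism rings to Galois algebras follows Orr, Skorobogatov and Zarhin \cite{OSZ}; see also R\'emond \cite{Rem}.

\begin{lemma}\label{Span}
Assume \textup{(BL)}. For all $g$ and $D'$ there is a positive integer $\kappa=\kappa(g,D')$ with the following property. Let $A/L$ have dimension $g$ and all its endomorphisms defined over $L$, with $[L:\Q]\le D'$. Then $\delta(A)\mid\kappa$, and for every prime $\ell$ the $\Z_\ell$-span of the image of $G_L$ contains $\kappa\,(\DD\cap\End(T_\ell A))$.
\end{lemma}

\begin{proof}
Let $\kappa$ be a common multiple of the finitely many values of $\delta$ allowed by Lemma~\ref{Disc} in dimensions $g$ and~$2g^2$. Let $\mathcal R$ be the span in question. By Faltings \cite{Fal}, it is an order in $\DD$, and $\DD$ is a direct summand of the $G_L$-module $\End(V_\ell A)=V_\ell(A^{2g})$. Choose a stable lattice $T'$ in a complement. Then $\mathcal R\oplus T'=T_\ell B$ for some $B/L$ isogenous to~$A^{2g}$.

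By Faltings again, $\End(B)\otimes\Z_\ell=\End_{G_L}(\mathcal R\oplus T')$. The idempotent of the first summand cuts out $\mathcal R$ acting on itself by right multiplication. So the discriminant of the regular trace form of $\mathcal R$ divides~$\kappa$. The same is then true of the index of $\mathcal R$ in any larger order of~$\DD$.
\end{proof}

\section{Proof of Proposition \ref{Main}: large primes}\label{sec:large}

We show that $n(\ell)=1$ works when $\ell$ is large in terms of $g$ and~$D$. Let $J$ be the constant of Lemma~\ref{Group}(3) for $n=2g$. We require in particular that $\ell>2D+1$ and $\ell\nmid\kappa(g,2gJD)$.

As $\ell\nmid\delta(A)$, the algebra $\End(A)/\ell$ is semisimple. Hence $\End(A)\otimes\Z_\ell$ is a product of matrix algebras over the rings of integers $\OO_\lambda$ of the $Z_\lambda$, which are unramified. Primitive idempotents give a decomposition
\[
T_\ell A\cong\bigoplus_\lambda T_\lambda^{\,n_\lambda},
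\]
with $T_\lambda$ free of rank $r_\lambda$ over~$\OO_\lambda$. Put $\F_\lambda=\OO_\lambda/\ell$ and $V_\lambda=T_\lambda/\ell T_\lambda$, and let $G$ be the image of $G_L$ on $A[\ell]$. Applying Lemma~\ref{Span} to extensions of $L$, we find:
\begin{equation}\label{eq:span}
\text{every subgroup of $G$ of index at most $2gJ$ spans }\prod_\lambda\End_{\F_\lambda}(V_\lambda)\text{ over }\F_\ell.
\end{equation}
In particular $G$ acts semisimply. Let $S$ be its envelope, and let $H$ be as in Lemma~\ref{Group}(3). Apply \eqref{eq:span} to $G^+H$, in which $H$ is central. We see that $H$ acts on each $V_\lambda$ by scalars in $\F_\lambda$, and then that $G^+$ acts absolutely irreducibly over~$\F_\lambda$.

Suppose that $\lambda$ is not a CM prime. Lemma~\ref{Hodge} provides a completion $F$ of $L$ over which $T_\lambda$ satisfies the hypotheses of Proposition~\ref{Local}. The envelope of the image of $G$ on $V_\lambda$ is the image of~$S$. So $S$ has no zero weight on the sum $W\subseteq A[\ell]$ of the non-CM components.

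If $\lambda$ is a CM prime, then $G$ acts on $V_\lambda$ through a character $\psi_\lambda:G\to\F_\lambda^\times$, trivial on~$G^+$. There are at most $2g$ such primes.

To prove (a), suppose that $\F_\lambda\ne\F_\ell$ for every CM prime, and put
\[
H_\lambda=\{h\in H:\psi_\lambda(h)\in\F_\ell\}.
\]
The group $G^+H_\lambda$ does not span $\F_\lambda$ on $V_\lambda$, so $[H:H_\lambda]>2g$ by \eqref{eq:span}. Thus some $h\in H$ lies in none of the~$H_\lambda$. By Lemma~\ref{Group}(4) there is $t\in G^+$ such that $ht$ has no eigenvalue in $\F_\ell$ on~$W$. By the choice of $h$ it has none on the CM components either. So $ht$ stabilises no line in $A[\ell]$, which proves~(a).

To prove (b), take instead $H_\lambda=H\cap\ker\psi_\lambda$. If $[H:H_\lambda]\le2g$, then $A^{\cm}$ has a point of order $\ell$ over a field of degree at most $2gJD$. Lemma~\ref{CMtors} excludes this for large~$\ell$. Choosing $h$ and $t$ as before, we obtain an element without the eigenvalue~$1$. \qed

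\section{Proof of Proposition \ref{Main}: powers of a fixed prime}\label{sec:small}

Fix $\ell$, and suppose that no $n(\ell)$ exists. Then there is a sequence $A^{(j)}/L_j$ for which one of (a) and (b), the same for all $j$, fails with $\ell^j$ in place of $\ell^{n(\ell)}$. We pass freely to subsequences.

\subsection*{Step 1. The limit group}
Put $\kappa=\kappa(g,D)$. Let $\mathcal R_j$ be a maximal order containing $\End(A^{(j)})\otimes\Z_\ell$. The index divides $\kappa$, so the Galois-stable lattice $T_j=\mathcal R_jT_\ell A^{(j)}$ satisfies
\[
\kappa T_j\subseteq T_\ell A^{(j)}\subseteq T_j .
\]
There are finitely many semisimple $\Q_\ell$-algebras of bounded dimension. The maximal orders of each are conjugate, and a lattice over a maximal order is determined up to isomorphism by its rational span \cite[\S\S17--18]{Rei}. We may therefore identify all the pairs $(\mathcal R_j,T_j)$ with a single pair $(\mathcal R,T)$. Then $V=T[1/\ell]$, the algebra $\DD$, the fields $Z_\lambda$ and the set of CM primes do not depend on~$j$.

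The Galois images $G_j$ are closed subgroups of the compact group $\DD^\times\cap\GL(T)$. We may assume that they converge, in the Hausdorff metric, to a closed subgroup~$G_\infty$. If (a) fails, then by compactness every element of $G_\infty$ has an eigenvalue in~$\Q_\ell$. If (b) fails, every element has the eigenvalue~$1$. Taking logarithms, every element of $\ga=\Lie G_\infty$ has an eigenvalue in $\Q_\ell$, respectively the eigenvalue~$0$.

For $m\ge1$, let $G_j(m)$ and $G_\infty(m)$ be the subgroups acting trivially on $T/\ell^mT$. Then $G_j(m)\to G_\infty(m)$, and $[G_j:G_j(m)]$ is bounded independently of~$j$. By Lemma~\ref{Span}, the $\Z_\ell$-spans of the $G_j(m)$ contain a fixed lattice in~$\DD$. A linear form vanishing on $G_\infty(m)$ tends to zero uniformly on the $G_j(m)$, so it vanishes on~$\DD$. Thus every open subgroup of $G_\infty$ spans $\DD$, and $\ga$ generates $\DD$ as a unital $\Q_\ell$-algebra. It follows that $\ga=\mathfrak z\oplus\sa$, with $\sa$ semisimple and $\mathfrak z\subseteq\prod Z_\lambda$.

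\subsection*{Step 2. Zero weights}
Let $\lambda$ be a non-CM prime and $\tau:Z_\lambda\to\bar\Q_\ell$. We show that $\sa$ has no zero weight on the $\tau$-component $W_\tau$ of $V\otimes\C_\ell$.

Choose embeddings $\iota_j$ of $L_j$ as in Lemma~\ref{Hodge}. Their images, and that of $\tau$, lie in one finite extension $F$ of $\Q_\ell$, as their degrees are bounded. We obtain semistable representations $\rho_j:G_F\to G_j$. We may assume that the multiplicity $a$ of the weight $1$ in $W_\tau$ is constant, with $0<a<\dim W_\tau$.

The group $G_F$ has finitely many open subgroups of each index, so we may assume that the $\rho_j$ converge uniformly to some $\rho:G_F\to G_\infty$. By Liu's theorem \cite{Liu}, a uniform limit of semistable representations with weights in $\{0,1\}$ is again one. The determinant of $\rho_j$ on the $\tau$-component of $V\otimes F$ is a crystalline character, so its restriction to inertia is determined by its Hodge--Tate weights. There are finitely many possibilities for these, and we may take the restriction to be constant. Hence the multiplicity for $\rho$ is also~$a$.

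Let $\Theta$ be the projection onto the weight $1$ part for~$\rho$. By Sen's theorem \cite[Theorem 1]{Sen}, $\Theta\in\ga\otimes\C_\ell$. On $W_\tau$, the algebra $\mathfrak z$ acts by scalars and $\sa$ with trace zero. So the component of $\Theta$ in $\sa\otimes\C_\ell$ acts there as $\Theta-a/\dim W_\tau$, which is invertible. This rules out a zero weight.

\subsection*{Step 3. Conclusion}
A semisimple group over $\Q_\ell$ has an anisotropic maximal torus \cite[Theorem 6.21]{PR}. Let $\mathfrak t\subseteq\sa$ be the Lie algebra of such a torus, and put $\mathfrak h=\mathfrak z\oplus\mathfrak t$. Let $\chi$ run over the weights of $\mathfrak h$ on $V\otimes\bar\Q_\ell$. By Step 1, $\mathfrak h$ is the union of the finitely many subspaces $\chi^{-1}(\Q_\ell)$ if (a) fails, and of the subspaces $\ker\chi$ if (b) fails. Hence some $\chi$ takes values in $\Q_\ell$ on all of $\mathfrak h$, and in the second case may be taken to be zero.

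The restriction of $\chi$ to $\mathfrak t$ is the differential of a character defined over $\Q_\ell$, so it vanishes by anisotropy. By Step 2, $\chi$ occurs in a component $W_\tau$ belonging to a CM prime~$\lambda$. There $\DD$ acts through the field $\tau(Z_\lambda)$, while $\ga$ acts through~$\Q_\ell$. Since $\ga$ generates $\DD$, we get $Z_\lambda=\Q_\ell$. This contradicts the failure of~(a).

If (b) fails, then $\ga$ acts trivially on the $\lambda$-component of~$V$. So some $G_\infty(m)$ fixes a nonzero vector $w\in\kappa T$ in that component, and $w$ lies in the Tate module of the CM part of every~$A^{(j)}$. The groups $G_j(m)$ fix $w$ modulo arbitrarily high powers of~$\ell$. This gives torsion points of unbounded order over fields of bounded degree, contrary to Lemma~\ref{CMtors}. \qed

\section{Proof of Theorems \ref{Thm1} and \ref{Thm2}, and of Corollary \ref{Cor}}\label{sec:end}

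Let $L=K(A[12])$, and put $C=\prod_\ell\ell^{\,n(\ell)-1}$, with $n(\ell)$ as in Proposition~\ref{Main}.

Suppose that $A$ has a cyclic $N$-isogeny locally. By the Chebotarev density theorem, every element of $G_K$ stabilises a cyclic subgroup of order~$N$. Let $\ell$ divide $N/\gcd(N,C)$. Then $\ell^{n(\ell)}\mid N$, and Proposition~\ref{Main}(a) gives a CM prime $\lambda$ with $\DD_\lambda=Z_\lambda=\Q_\ell$. The group $G_{K_A}$ commutes with all endomorphisms of $A_{\bar K}$, so it acts through scalars on the $\lambda$-component of $V_\ell A$. Any line in this component lies in $V_\ell A^{\cm}$, and gives cyclic isogenies of $A^{\cm}$ over $K_A$ of every $\ell$-power degree. Taking the sum over $\ell$ proves Theorem~\ref{Thm1}.

If $N$ divides $\#A(\F_{\mathfrak p})$ for a set of primes of density one, then $\det(1-\sigma)=0$ on $A[N]$ for all $\sigma\in G_K$. By Proposition~\ref{Main}(b), no $\ell^{n(\ell)}$ divides $N$. Thus $N\mid C$, which proves Theorem~\ref{Thm2}.

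Parts (1) and (2) of Corollary~\ref{Cor} are immediate from Theorem~\ref{Thm1}. In (3), the theorem shows that $A^{\cm}[\ell]$ is a nonzero $G_K$-submodule of the irreducible module $A[\ell]$, so $A=A^{\cm}$.

For (4), let $A$ be a surface which is a strong counterexample at a prime $\ell\nmid C(2,[K:\Q])$. By (3), $A_{\bar K}$ is a simple CM surface, or is isogenous to a product of two non-isogenous CM elliptic curves, or is isogenous to the square of a CM elliptic curve. Lombardo and Verzobio have shown that, over a fixed field $K$, the first two types give strong counterexamples for only finitely many $\ell$ (cases (d) and (e) in \cite[\S2.1 and \S6]{LV}). Conjecture~\ref{LVconj} follows. \qed

\end{document}
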